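# Coupling from the past for Feynman–Kac semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle systems with Moran type interactions approximate a normalised Feynman–Kac semigroup and its quasi-stationary distribution. They are biased, and choosing their size and running time requires spectral information that is rarely available. We construct an algorithm that stops by itself and returns an exact sample of the quasi-stationary distribution, or of the normalised semigroup at any time $T$. It uses a simulator of the underlying process, a partition of the state space into $d$ cells with observable regenerations, and a local Harnack constant $A$. It is given no bound on the speed of convergence. Its expected cost is polynomial in $A$ and $d$ and quadratic in the unknown mixing time, which is the optimal power. Otherwise the cost does not depend on $T$, on the survival probability or on the oscillation of the principal eigenfunction. On a finite space even $A$ is not needed, which extends the exact sampling of an unknown Markov chain to killed chains. We give applications to birth and death processes, Schrödinger ground states and neutron transport.

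## 1. Introduction

The mean behaviour of a spatial branching process, the law of a Markov process conditioned on survival and the neutron population of a reactor are all described by a non-conservative semigroup $(Q_T)$. The quantities of interest are the normalised measures $\delta_xQ_T/Q_T\mathbf 1(x)$ and their limit $\nu$, the quasi-stationary distribution. They are usually simulated by particle systems whose size is controlled through resampling and selection [3, 4].

Cox, Horton and Villemonais [1] introduced a general system of this kind, the binary branching model with Moran interactions. With $N$ initial particles, they bounded its $L^2$ error by $N^{-1/2}$ times a factor that grows exponentially in $T$. Under further assumptions, bounds uniform in time are now known [2, 5].

Three difficulties remain. First, a system of finite size is biased, and with hard killing it may even explode [6]. Second, the error bounds involve the spectral gap, so a user who does not know the gap cannot tell when to stop. Third, they involve the oscillation of the principal eigenfunction, which can be exponential in the size of the domain. This last effect is not believed to be an artefact: for a walk with drift towards an absorbing point, the bias is predicted to decay only logarithmically in $N$ [7].

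For conservative chains, exact sampling removes both the bias and the need to choose a running time. Asmussen, Glynn and Thorisson [8] showed that the stationary law of an unknown finite chain can be sampled exactly from its simulated transitions. Lovász and Winkler [9] and Propp and Wilson [10, 11] did so in polynomial time, the latter by coupling from the past. Murdoch and Green [12] treated continuous spaces. We have not found a counterpart for killed processes in the literature. The obstacle is that a transition of the conditioned process depends on ratios of survival probabilities, which are unknown and exponentially small.

Our main result, Theorem 2.1, provides this counterpart and removes the three difficulties together. Under a local version of the conditions of Champagnat and Villemonais [16], we sample exactly from $\nu$ with at most
$$
C A^{12}d^{5}\log^3(2d)\;t_*^2
$$
simulated transitions on average. Here $t_*$ is the mixing time of the conditioned process, which the algorithm does not know. Theorem 2.2 treats an arbitrary irreducible killed chain on a finite space, with no prior information except the number of states.

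The closest earlier work is that of Lee, Doucet and Łatuszyński [13]. They sample a Feynman–Kac path law with finite horizon $n$ at cost $O(n^2)$, under global regularity assumptions and given a minorisation constant for a particle Gibbs kernel with an artificial atom. See [14] for another finite horizon method. Ferrari and Marić [15] gave a perfect simulation of the stationary Fleming–Viot system with $N$ particles, whose marginal is only an approximation of $\nu$.

Our construction uses several known ideas. Resampling inside cells is the weighted ensemble method [17, 18]. Particle systems with a frozen line of descent come from [19], and bounds on their total mass from [20]. Viewing the conditioned process as an inhomogeneous Markov chain is classical [4, 16]. We split its kernels as in [12, 13], and we use the Bernoulli factories of [13, 21, 22, 23]. The new point is that conditioned paths can be sampled exactly, at polynomial cost, by rejection rules whose validity rests on local information alone (Section 4) or on none (Section 5).

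Section 2 describes the model and states the results. Section 3 gives the applications. Sections 4 and 5 contain the proofs of the two theorems.

## 2. Main results

### 2.1. Description of the model

Let $E$ be a standard Borel space. We are given a *simulator*. When called at $x\in E$, it returns, independently of the past, a position $Y\in E$, a weight $G\in[0,1]$ and a flag $I\in\{0,1\}$. We set
$$
Qf(x)=\mathbb E[Gf(Y)],\qquad h_k=Q^k\mathbf 1 .
$$
Thus $h_{k+1}\le h_k$.

In the setting of [1], a process $X$ has branching rate $b$, killing rate $\kappa$ and absorption time $\tau_\partial$. One takes $Y=X_1$ (or $Y=x$ after absorption) and
$$
G=\exp\Big(\int_0^1(b-\kappa)(X_u)\,du-\|b\|_\infty\Big)\mathbf 1_{1<\tau_\partial}.
$$
Multiplying $Q$ by a constant does not change the normalised semigroup.

The space is divided into known measurable *cells* $E_1,\dots,E_d$, and $E(x)$ denotes the cell containing $x$. Each $E_i$ carries a probability measure $\mu_i$ from which we can sample. The flag signals a regeneration inside the cell: for some function $s:E\to(0,1]$,
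$$
\mathbb E[G\,I\,f(Y)]=s(x)\mu_i(f),\qquad x\in E_i .
$$

The *cost* of an algorithm is its number of calls to the simulator and to the measures $\mu_i$. Auxiliary random variables and real arithmetic are free. We write $\bar h_k(x)=\sup_{y\in E(x)}h_k(y)$.

**Assumption 1.** There is a known integer $A\ge2$ such that, for all $i$, all $x\in E_i$ and all $k\ge0$,

- (a) $\mu_i(s)\ge 1/A$;
- (b) $Q\bar h_k(x)\le A\,s(x)\,\mu_i(h_k)$;
- (c) $G\,\bar h_k(Y)\le A\,\bar h_{k+1}(x)$ almost surely, for a call at $x$.

These conditions only compare values of $h_k$ within one step of each other. Since $s(x)\mu_i\le Q(x,\cdot)$ for $x\in E_i$, they imply
$$
Q\bar h_k\le Ah_{k+1},\qquad \bar h_k\le A\mu_i(h_k)\ \text{ on }E_i,\qquad \mu_i(h_k)\ge A^{-k}. \tag{1}
$$
In particular $h_{k+1}(x)\ge s(x)\mu_i(h_k)>0$. For $n\ge k$ we may therefore define the Markov kernels
$$
P_{n,k}(x,dy)=\frac{Q^{n-k}(x,dy)\,h_k(y)}{h_n(x)} .
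$$
They satisfy $P_{n,k}P_{k,j}=P_{n,j}$, and $P_{T,0}(x,\cdot)$ is the normalised semigroup at time $T$. With total variation defined as a supremum over sets, let
$$
t_*=\inf\Big\{m\ge1:\ \sup_{k,x,x'}\|P_{k+m,k}(x,\cdot)-P_{k+m,k}(x',\cdot)\|_{TV}\le\tfrac12\Big\}.
$$
By composition, the same inequality holds for every $m\ge t_*$.

**Assumption 2.** The time $t_*$ is finite. No bound on it is assumed known.

Our basic tool is the following particle system, in which the population is controlled separately in each cell. It depends on an integer $K$ and an initial law $\eta$.

**Evolution of the local particle system.**

1. Generation $0$ consists of $K$ independent particles with law $\eta$, each of weight $1/K$. We write $m_k$ for the weighted empirical measure of generation $k$.
2. Each cell $E_j$ with $m_{k-1}(E_j)>0$ receives $K$ slots. Independently, each slot picks a parent in $E_j$ with probability proportional to its weight, and calls the simulator at the parent's position.
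3. If the answer is $(Y,G,I)$, the slot adds to generation $k$ a particle at $Y$ with weight $G\,m_{k-1}(E_j)/K$. Particles of weight zero are removed.

### 2.2. Exact simulation of the normalised semigroup

In this subsection and in Sections 4 and 5, $C$ denotes a universal constant whose value may change from line to line.

**Theorem 2.1.** *Under Assumptions 1 and 2, there is a unique probability measure $\nu$ such that $\nu Q=\lambda\nu$ for some $\lambda>0$. There is an algorithm, given only the simulator, the cells, samplers of the $\mu_i$ and the constant $A$, that stops almost surely and returns a point with law exactly $\nu$. Its expected cost is at most*
$$
C A^{12}d^5\log^3(2d)\,t_*^2. \tag{2}
$$
*For any $x\in E$ and $T\ge1$, a variant returns a point with law exactly $\delta_xQ^T/Q^T\mathbf 1(x)$. Its expected cost is at most (2) divided by $s(x)$, uniformly in $T$.*

On a finite space the constant $A$ need not be known. Let $Q$ be a sub-Markov matrix on $E=\{1,\dots,d\}$ with $Q\mathbf 1>0$, and let the simulator return the next state of the chain or report its death. Let $\mathcal E\subset E\times E$ be a known set containing all possible transitions. The choice $\mathcal E=E\times E$ is always allowed. Set
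$$
A_*=\sup_{k\ge0}\ \max_{(x,y)\in\mathcal E}\frac{h_k(y)}{h_{k+1}(x)} .
$$

**Theorem 2.2.** *There is an algorithm, given only $d$, $\mathcal E$ and the simulator, that returns an exact sample of the quasi-stationary distribution whenever $A_*$ and $t_*$ are finite. Its expected cost is at most $C(dA_*t_*)^C$. In particular, a single algorithm, given only $d$, samples the quasi-stationary distribution of every irreducible sub-Markov matrix exactly and at finite expected cost.*

**Remark 2.3.** Averaging $N$ independent outputs estimates the normalised semigroup without bias and with $L^2$ error at most $\|f\|_\infty/\sqrt N$, for every $T\le\infty$. One more call, made at a sample of $\nu$, gives an unbiased estimator $G\in[0,1]$ of $\lambda$.

**Remark 2.4.** For $d=1$, Assumption 1 follows from $s\ge c_1Q\mathbf 1$ and $\mu_1(h_k)\ge c_2\|h_k\|_\infty$. These are conditions (A1) and (A2) of [16], with an observable minorisation. For a suitable time step they characterise the uniform exponential convergence assumed in [1, Remark 2.11], and they allow hard killing. With several cells, $A$ no longer bounds $t_*$, and it can be exponentially smaller than the global constants (see Section 3.1).

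**Remark 2.5.** The power of $t_*$ in (2) is optimal. For $m\ge8$ and $u\in\{1,2\}$, consider the killed chain
$$
Q_u=\begin{pmatrix}\frac12-\frac um&\frac1m\\[2pt] \frac1m&\frac12-\frac1{um}\end{pmatrix}.
$$
The cells are the two points, and the flag is raised when the chain stays put. Here $\lambda=1/2$ and $\nu=(1,u)/(1+u)$. Also $\lambda^k/2\le h_k\le2\lambda^k$, so Assumption 1 holds with $A=8$. For $u=1$ the conditioned chain changes state with probability $2/m$, so $t_*\le m$ and $t_*\to\infty$ with $m$.

The relative entropy between the answers of the two models to one call is at most their $\chi^2$ divergence, hence at most $8/m^2$. The two laws $\nu$ are at distance $1/6$. By the chain rule and Pinsker's inequality, an algorithm that is exact for both models has expected cost at least $m^2/144\ge t_*^2/144$ under $Q_1$.

**Remark 2.6.** Some prior information is necessary on infinite spaces, even without killing [8]. We have not optimised the powers of $A$ and $d$. Since the cost grows with the number of cells, the theorem does not by itself give efficient algorithms in high dimension.

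## 3. Applications

We first give simple ways to check the two assumptions.

**Lemma 3.1.** *Let $R\ge2$ be an integer. Suppose that $s\ge1/R$, that $h_k(y)\le Rh_k(x)$ for all $k$ and all $y\in E(x)$, and that $G\le R\,Q(x,E(Y))$ almost surely. Then Assumption 1 holds with $A=R^3$.*

*Proof.* Condition (a) is clear. For $x\in E_i$ we have
$$Q\bar h_k(x)\le Rh_{k+1}(x)\le Rh_k(x)\le R^2\mu_i(h_k),$$
which gives (b). Finally $G\bar h_k(Y)\le R^2Q(x,E(Y))\inf_{E(Y)}h_k\le R^2h_{k+1}(x)$. ∎

**Lemma 3.2.** *Suppose that $Q\varphi=\lambda\varphi$ with $\Theta^{-1}\le\varphi\le\Theta$, and that for some $\gamma>0$*
$$|\lambda^{-n}Q^nf-\varphi\,\nu(f)|\le\Theta e^{-\gamma n}\|f\|_\infty$$
*for all $n$ and all bounded $f$. Then $t_*\le\lceil\gamma^{-1}\log(9\Theta^6)\rceil$.*

*Proof.* We have $\Theta^{-2}\le\lambda^{-k}h_k\le\Theta^2$. For the stated value of $n$ and $0\le f\le1$, it follows that
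$$
\Big|\frac{Q^n(fh_k)(x)}{\lambda^n\varphi(x)\nu(h_k)}-\frac{\nu(fh_k)}{\nu(h_k)}\Big|\le\Theta^6e^{-\gamma n}\le\frac19 .
$$
Applying this to $f$ and to $\mathbf 1$ shows that $P_{k+n,k}f(x)$ is within $1/4$ of $\nu(fh_k)/\nu(h_k)$, for every $x$. ∎

Thus the global constant $\Theta$ enters the cost only through its logarithm.

In the examples, $L\ge1$ is an integer, and constants may depend on the dimension and on the bounds for the coefficients. We denote by $\gamma\in(0,1]$ any number such that the spectrum of $Q$, apart from the simple eigenvalue $\lambda$, lies in the disc of radius $\lambda e^{-\gamma}$.

### 3.1. Birth and death processes

Consider a nearest neighbour process on $\{1,\dots,L\}^D$, killed when it leaves this set. Its jump rates are either zero or in $[1/R_0,R_0]$, and $b,\kappa\le R_0$. Let $\mathcal L$ be its generator, including the potential $b-\kappa$. The matrix
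$$
Q=\mathrm{Id}+\frac{\mathcal L-\|b\|_\infty\mathrm{Id}}{(4D+4)R_0}
$$
is sub-Markov, has diagonal entries at least $1/2$, and has the same eigenvectors as $\mathcal L$. Take the points as cells, and raise the flag when the chain stays put. By Lemma 3.1, Assumption 1 holds with $A$ independent of $L$.

For example, let $D=1$ and $b=\kappa=0$, with rate $\alpha$ to the left and $\alpha'<\alpha$ to the right. Then
$$
\varphi(x)\propto(\alpha/\alpha')^{x/2}\sin\frac{\pi x}{L+1},\qquad \nu(x)\propto(\alpha'/\alpha)^{x/2}\sin\frac{\pi x}{L+1}.
$$
The measure $\nu$ lives where $\varphi/\|\varphi\|_\infty$ is exponentially small in $L$. This is the situation in which the bounds for global resampling deteriorate, and it is a bounded version of the model of [7].

Here $Q$ is diagonally conjugate to a symmetric tridiagonal matrix with constant coefficients. We can therefore take $\gamma=c/L^2$ and $\Theta=e^{CL}$, so that $t_*=O(L^3)$. An exact sample has cost polynomial in $L$.

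### 3.2. Ground states

Let $E=(\mathbb R/L\mathbb Z)^D$ and let $\kappa:E\to[0,1]$ be measurable and available through point evaluations. We sample from the ground state of $-\frac12\Delta+\kappa$, normalised to have integral one.

Let $p$ be the heat kernel of $E$ at time $1$. The simulator draws $Y$ uniformly. It then samples a Brownian bridge $B$ from $x$ to $Y$ at the points $u_j$ of a unit rate Poisson process on $[0,1]$, and returns
$$
G=\frac{p(x,Y)}{\|p\|_\infty}\prod_j\big(1-\kappa(B_{u_j})\big).
$$
Then $Q$ is a multiple of $e^{\Delta/2-\kappa}$. Its density lies between $e^{-1}$ and $1$ times $p/(L^D\|p\|_\infty)$.

Take cubic cells of side $1/L$. Since $|\nabla\log p|\le CL$, the kernel $p$ changes by a bounded factor when either argument moves within a cell. Let $p_*$ be its infimum over pairs in a common cell. When there is no Poisson point and $Y\in E(x)$, raise the flag with probability $p_*/p(x,Y)$. Then $\mu_i$ is uniform on $E_i$, and Lemma 3.1 applies with $R\le CL^{2D}$.

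The operator $e^{\Delta/2-\kappa}$ is self-adjoint, with kernel between $e^{-CL^2}$ and $C$. The spectral theorem then gives $\log\Theta\le CL^2$. Hence the ground state is sampled exactly at expected cost at most $CL^C\gamma^{-2}$, by an algorithm that does not know $\gamma$.

### 3.3. Neutron transport

Consider one-speed neutrons with isotropic emission in $E=[0,L]^3$, absorbed at the boundary. The total cross-section $\sigma$ and the mean number $c$ of neutrons leaving a collision take values in $[1/R_0,R_0]$. We assume that $\sigma$ is $R_0$-Lipschitz and that $c$ is measurable. Successive generations of collision sites have the mean kernel
$$
q(x,y)=\frac{c(y)\sigma(y)e^{-\tau(x,y)}}{4\pi|x-y|^2},
$$
where $\tau(x,y)$ is the integral of $\sigma$ along $[x,y]$. Its left eigenmeasure $\nu$ is the fundamental emission source.

Put $u_k=q^k\mathbf 1$. We have $q\mathbf 1\ge c_0$ for some $c_0=c_0(R_0)>0$, and hence $u_{k+1}\ge c_0u_k$. Let
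$$\delta=\min\{1/(2R_0L),\ c_0/(44R_0^2)\}.$$
We claim that $u_k(x)\le22u_k(x')$ whenever $|x-x'|\le\delta$.

Indeed, $\tau$ is $2R_0L$-Lipschitz in each variable, so $q(x,y)\le11q(x',y)$ for $|x-y|>\delta$. Moreover, $q(x,\cdot)$ gives mass at most $R_0^2\delta$ to the ball of radius $\delta$ around $x$. If the claim holds for $k$, then
$$
u_{k+1}(x)\le11u_{k+1}(x')+22R_0^2\delta\,u_k(x)\le11u_{k+1}(x')+\tfrac12u_{k+1}(x),
$$
so it holds for $k+1$.

Take equal cubic cells with diameter between $\delta/2$ and $\delta$. The simulator moves in a uniform direction over a distance uniform in $[0,2L]$. It returns $G=c(Y)\sigma(Y)e^{-\tau(x,Y)}/R_0^2$, or $G=0$ if it has left $E$. Thus $Q=q/(2LR_0^2)$.

If $Y\in E(x)$, raise the flag with probability $q_*/q(x,Y)$, where $q_*=(4\pi eR_0^2\delta^2)^{-1}$. Again $\mu_i$ is uniform. Since $Q(x,E(Y))\ge\delta^3G/(CL^3)$, Lemma 3.1 applies with $R$ polynomial in $L$.

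The operator $Q$ is compact and self-adjoint on $L^2(c\sigma\,dx)$. Its kernel is at least $e^{-CL}$, and the iterated kernel of $q$ is at most $C/|x-y|$, which is square integrable. The spectral theorem gives $\log\Theta\le CL$. The source is therefore sampled exactly at expected cost at most $CL^C\gamma^{-2}$, with no estimate of the dominance ratio $e^{-\gamma}$.

## 4. Proof of Theorem 2.1

The proof has five steps. The first three turn the local particle system into an exact sampler of conditioned paths. The last two use this sampler to couple from the past.

A *$p$-coin* is a procedure that returns heads with probability $p$. A procedure *realises* a measure $\xi$ of mass at most one if it returns a point in $dy$ with probability $\xi(dy)$, and fails otherwise. Repeating it until it succeeds gives a sample of $\xi/\xi(\mathbf 1)$. All subroutines use fresh randomness, and we add their expected costs by Wald's identity.

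We need the following lemma, which is proved at the end of the section.

**Lemma 4.1.**

1. *Suppose that a procedure realises $\xi$, and that $\alpha\xi(\mathbf 1)\le1-\varepsilon$ for known $\alpha>1$ and $\varepsilon\in(0,1)$. Then $\alpha\xi$ can be realised with at most $11\alpha/\varepsilon$ runs on average.*
2. *From a $p$-coin and a $g$-coin with $g>0$, one obtains a $p/(p+g)$-coin with $2/(p+g)$ tosses on average.*
3. *If moreover $p\le Rg$ for a known $R\ge1$, one obtains a $\frac{p}{2(1+R)g}$-coin with at most $CR^2/g$ tosses on average.*

In Steps 1 to 3 we fix $n\ge0$, a cell $E_i$, and a law $\eta$ equal either to $\mu_i$ or to $(\delta_x+\mu_i)/2$ with $x\in E_i$. We set $Z=\eta(h_n)$ and $K=128A^3(n+1)$. By (1),
$$
\bar h_n\le2AZ\ \text{ on }E_i,\qquad A^{-n-1}\le Z\le1. \tag{3}
$$

*Step 1. A many-to-one formula with a spine.*

Let $\Sigma(x,\cdot)$ be the law of the simulator's answer at $x$. On paths $\omega=(x_0,(x_k,g_k,\iota_k)_{1\le k\le n})$, define
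$$
\mathbf Q_\eta(d\omega)=\eta(dx_0)\prod_{k=1}^ng_k\,\Sigma(x_{k-1};dx_k,dg_k,d\iota_k).
$$
This measure has mass $Z$.

Run the local particle system for $n$ generations and put $W=m_n(\mathbf 1)$. If $W>0$, pick a particle of generation $n$ with probability proportional to its weight, and let $\Gamma$ be its ancestral path.

For a path $\omega$ with all $g_k>0$, let $\mathbb P_\omega$ be the law of the system with *spine* $\omega$. In this system the first particle of generation $0$ is placed at $x_0$. For $k\ge1$, the first slot of the cell $E(x_{k-1})$ takes the spine particle of generation $k-1$ as its parent and receives the answer $(x_k,g_k,\iota_k)$. All other slots, and all weights, follow the usual rules. This system can be simulated once $\omega$ is given.

We claim that, for measurable $F\ge0$,
$$
\mathbb E\big[W\,F(\Gamma,W);\,W>0\big]=\int\mathbf Q_\eta(d\omega)\,\mathbb E_\omega[F(\omega,W)]. \tag{4}
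$$

To see this, specify the slot numbers occupied by the selected line, which can be done in $K^{n+1}$ ways. The weights along this line are $w_0=1/K$ and $w_k=g_k\,m_{k-1}(E(x_{k-1}))/K$. In the joint law of the system and the selected line, the parent choices along the line and the final selection contribute the factor
$$
\prod_{k=1}^n\frac{w_{k-1}}{m_{k-1}(E(x_{k-1}))}\cdot\frac{w_n}{W}=\frac{g_1\cdots g_n}{K^{n+1}W}.
$$
The initial draw and the calls along the line contribute $\eta(dx_0)\prod_k\Sigma(x_{k-1},\cdot)$. The other slots contribute their law under $\mathbb P_\omega$, up to relabelling. Summing over the slot numbers gives (4). In particular $\mathbb EW=Z$.

*Step 2. Two bounds on the total mass.*

We first prove that
$$
\mathbb E_\omega W\le2Z\qquad\text{for }\mathbf Q_\eta\text{-almost every }\omega. \tag{5}
$$
Set $M_k=m_k(h_{n-k})$ and $\bar M_k=m_k(\bar h_{n-k})$, so that $M_n=W$. Almost every spine satisfies Assumption 1(c) at each step. Hence, for $0\le f\le\bar h_{n-k}$,
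$$
\mathbb E_\omega[m_k(f)\mid\text{past}]\le m_{k-1}(Qf)+\frac{g_kf(x_k)\,m_{k-1}(E(x_{k-1}))}{K}\le m_{k-1}(Qf)+\frac AK\bar M_{k-1}.
$$
Write $a_k=\mathbb E_\omega M_k$ and $\bar a_k=\mathbb E_\omega\bar M_k$. Using (1), we obtain
$$
a_k\le a_{k-1}+\frac AK\bar a_{k-1},\qquad \bar a_k\le Aa_{k-1}+\frac AK\bar a_{k-1}.
$$
By (3), $\bar a_0\le2AZ$ and $a_0\le Z+2AZ/K$. An induction now gives, for $k\le n$,
$$\bar a_k\le3AZ,\qquad a_k\le Z\big(1+3A^2(k+1)/K\big)\le2Z.$$
This proves (5).

We return to the system without a spine and set $S=W+A^{-n-1}$. We prove that
$$
\mathbb E[S/Z]\le2,\qquad \mathbb E[Z/S]\le2. \tag{6}
$$
The first inequality follows from (3).

For the second, put $M_{-1}=Z$ and let $\bar M_{-1}$ be the value of $\bar h_n$ on $E_i$. For $0\le k\le n$, given the past, each of $M_k$ and $\bar M_k$ is a sum of independent non-negative terms, one for each slot. Their means are $M_{k-1}$ and at most $2AM_{k-1}$ respectively. By Assumption 1(c), every term is at most $A\bar M_{k-1}/K$.

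Call step $k$ *good* if $M_k\ge M_{k-1}/2$ and $\bar M_k\le4AM_{k-1}$. Suppose that all steps before $k$ are good. Then $\bar M_{k-1}\le8AM_{k-1}$, so every term is at most $\varepsilon M_{k-1}$, where
$$\varepsilon=\frac{8A^2}{K}=\frac1{16A(n+1)}.$$
By the Chernoff bounds, step $k$ fails to be good with conditional probability at most
$$e^{-1/(8\varepsilon)}+e^{-2A/(3\varepsilon)}\le2e^{-2A(n+1)}.$$

Moreover, $\zeta=M_k/M_{k-1}$ has conditional mean $1$ and conditional variance at most $\varepsilon$. The polynomial $2-\zeta+2(\zeta-1)^2$ is positive everywhere and is at least $1/\zeta$ for $\zeta\ge1/2$. The conditional expectation of $\zeta^{-1}\mathbf 1_{\{k\text{ is good}\}}$ is therefore at most $1+2\varepsilon$.

Splitting according to whether all steps are good, we get
$$
\mathbb E[Z/S]\le(1+2\varepsilon)^{n+1}+2(n+1)A^{n+1}e^{-2A(n+1)}\le e^{1/16}+e^{-1}<2 .
$$

*Step 3. Exact sampling of conditioned paths.*

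Draw one copy $a$ of $S$ and keep it fixed. Define
$$
p_a=\mathbb E\Big[\frac a{a+S}\Big],\qquad g_a(\omega)=\mathbb E_\omega\Big[\frac a{a+W}\Big].
$$
A coin with either probability can be tossed with one run of a particle system.

The quantity $a/(a+S)$ is convex in $S$ and concave in $1/S$. Jensen's inequality, (5) and (6) give
$$
\frac a{a+2Z}\le p_a\le\frac{2a}{2a+Z},\qquad g_a(\omega)\ge\frac a{a+2Z}.
$$
Hence $p_a\le4g_a(\omega)$ *for every value of $a$*, however poor an estimate of $Z$ it may be.

A trial goes as follows. Run the system, and keep $\Gamma$ with probability $W/(a+W)$. If it is kept, accept it with probability $p_a/(10g_a(\Gamma))$, using Lemma 4.1(3).

By (4), the first operation realises $a^{-1}g_a(\omega)\mathbf Q_\eta(d\omega)$. The whole trial therefore realises
$$
\frac{p_a}{10a}\,\mathbf Q_\eta(d\omega).
$$
Repeating trials until one succeeds gives a path with law exactly $\mathbf Q_\eta/Z$.

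Given $a$, a trial succeeds with probability at least $Z/(10(a+2Z))$ and uses at most $C(1+Z/a)$ runs on average. By (6), the expected total number of runs is at most
$$C\,\mathbb E[(1+a/Z)(1+Z/a)]\le C.$$
Each run costs at most $dK(n+1)$. The expected cost of an exact path is thus at most $CA^3d(n+1)^2$.

To start from a point $x\in E_i$, use $\eta=(\delta_x+\mu_i)/2$ and repeat until $x_0=x$. Each attempt succeeds with probability at least $h_n(x)/(2\bar h_n(x))$. For $n\ge1$ we obtain a path with law $\mathbf Q_{\delta_x}/h_n(x)$ at expected cost at most
$$
CA^3d\,n^2\,\frac{\bar h_n(x)}{h_n(x)}. \tag{7}
$$
Its coordinate $x_{n-k}$ has law $P_{n,k}(x,\cdot)$.

*Step 4. Coupling from the past.*

Let $\beta=1/(2A)$, and let $B$ be the smallest even integer with $B\ge32A^2d\log(16d^2)$. We measure time backwards from the moment of output and call it *depth*.

Choose depths $0=k_0<k_1<\cdots$, and call the passage from $k_l$ to $k_{l-1}$ *block* $l$. The blocks are grouped into consecutive *stages* $j=0,1,\dots$, and stage $j$ consists of $B$ blocks of length $2^j$. Thus $k_l\le2^{j+1}B$ in stage $j$.

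Consider block $l$, with $n=k_l$ and $k=k_{l-1}$, and let $x\in E_i$. Under $\mathbf Q_{\delta_x}/h_n(x)$, the first step is flagged with probability $s(x)\mu_i(h_{n-1})/h_n(x)$. By Assumption 1(b), this is at least $2\beta$. Given that it is flagged, $x_{n-k}$ has the law
$$
\pi_{l,i}=\int\frac{\mu_i(dy)h_{n-1}(y)}{\mu_i(h_{n-1})}\,P_{n-1,k}(y,\cdot),
$$
which depends on $x$ only through $i$. There is therefore a Markov kernel $U_l$ such that
$$
P_{k_l,k_{l-1}}(x,\cdot)=\beta\,\pi_{l,i}+(1-\beta)\,U_l(x,\cdot),\qquad x\in E_i. \tag{8}
$$

We sample $\pi_{l,i}$ by Step 3, with $\eta=\mu_i$ and horizon $n-1$.

To sample $U_l(x,\cdot)$, note that Step 3 realises the unflagged part of $P_{n,k}(x,\cdot)$, whose mass is at most $1-2\beta$. Multiply this measure by $1/(1-\beta)$, using Lemma 4.1(1) with $\varepsilon=\beta$. On failure, return a sample of $\pi_{l,i}$. The result has law $U_l(x,\cdot)$, and the expected cost is at most $CA$ times (7).

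Independently, declare each block a *reset* with probability $\beta$. Let $l_1<l_2<\cdots$ be the reset blocks. Given them, define random maps as follows, independently over $r$ and $i$.

- For $r\ge2$, draw a point from $\pi_{l_r,i}$ and move it by $U_{l_r-1},\dots,U_{l_{r-1}+1}$. Let $\Phi_r(i)\in\{1,\dots,d\}$ be the index of the cell it reaches.
- Draw a point from $\pi_{l_1,i}$ and move it by $U_{l_1-1},\dots,U_1$. Let $\Phi_1(i)\in E$ be the point it reaches.

**The algorithm.** Examine the blocks $1,2,\dots$ in turn, and generate $\Phi_r$, for $r\ge2$, on reaching $l_r$. Stop at the first $r\ge1$ for which $\Phi_2\circ\cdots\circ\Phi_r$ is constant, the empty composition being the identity. If its value is $i^*$, return $Y^*=\Phi_1(i^*)$.

Let $\Lambda$ be the last block examined, and let $j_0$ be the least integer with $2^{j_0}>t_*$. We claim that
$$
\mathbb P(\Lambda\ge l)\le16^{-(j-j_0)}\qquad\text{for every block }l\text{ of a stage }j\ge j_0. \tag{9}
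$$

Call a stage *successful* if it contains a reset and the composition of the maps $\Phi_r$ with both $l_{r-1}$ and $l_r$ in the stage is constant. The algorithm stops no later than the end of the first successful stage. Different stages are successful independently.

Fix a stage $j\ge j_0$ and split it into $B/2$ pairs of consecutive blocks. Suppose that both blocks $l-1$ and $l$ of a pair are resets. The corresponding map sends $i$ to the cell of a sample of $\pi_{l,i}$.

Since $2^j-1\ge t_*$, we have $\|\pi_{l,i}-\pi_{l,i'}\|_{TV}\le1/2$. By the Cauchy–Schwarz inequality, this map merges any given $i\ne i'$ with probability
$$
\sum_{e=1}^d\pi_{l,i}(E_e)\pi_{l,i'}(E_e)\ge\frac1d\Big(\sum_{e=1}^d\pi_{l,i}(E_e)\wedge\pi_{l,i'}(E_e)\Big)^2\ge\frac1{4d}. \tag{10}
$$

The number of pairs made of two resets is binomial with parameters $B/2$ and $\beta^2$. By a union bound over pairs of indices, the stage fails with probability at most
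$$
d^2\Big(1-\frac{\beta^2}{4d}\Big)^{B/2}\le d^2e^{-B/(32A^2d)}\le\frac1{16}.
$$
For $d=1$, the same expression bounds the probability that the stage has no reset. This proves (9), and in particular $\Lambda<\infty$ almost surely.

*Step 5. Conclusion.*

We first identify the law of $Y^*$. Fix $x\in E$ and $T\ge1$, and let $l$ satisfy $k_l<T\le k_{l+1}$. Define a random point $Y_T$ as follows.

Move from $x$ by $P_{T,k_l}$, and then by $U_l,U_{l-1},\dots$ until the next block is a reset $l_r$. If the point is then in $E_i$, set
$$Y_T=\Phi_1\circ\Phi_2\circ\cdots\circ\Phi_r(i).$$
If depth $0$ is reached without meeting a reset, let $Y_T$ be the current point.

Averaging over the resets and using (8), we see that $Y_T$ has law $P_{T,0}(x,\cdot)$. Moreover $Y_T=Y^*$ on $\{\Lambda\le l\}$. Writing $\nu$ for the law of $Y^*$, we obtain
$$
\sup_x\|P_{T,0}(x,\cdot)-\nu\|_{TV}\le\mathbb P(\Lambda>l)\xrightarrow[T\to\infty]{}0 .
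$$

The measure $P_{T+1,0}(x,\cdot)$ is the normalisation of $P_{T,0}(x,\cdot)Q$. Letting $T\to\infty$ gives $\nu Q=\lambda\nu$ with $\lambda=\nu(h_1)>0$. Any other probability eigenmeasure is, for every $T$, a mixture of the measures $P_{T,0}(x,\cdot)$, and hence equals $\nu$.

We now bound the cost. By (8), the measures $\pi_{l,i}$ and $U_l(x,\cdot)$ are at most $2A\,P_{k_l,k_{l-1}}(x,\cdot)$ for $x\in E_i$. By (1),
$$P_{n,k}(\bar h_k/h_k)=\frac{Q^{n-k}\bar h_k}{h_n}\le A\qquad\text{for }n>k.$$
Every point to which some $U_l$ is applied was drawn in the preceding move from such a measure. Given the resets, the ratio $\bar h_{k_l}/h_{k_l}$ at this point therefore has mean at most $2A^2$. By (7), one passage through block $l$ has expected cost at most $CA^6d\,k_l^2$.

Block $l$ is used only if $\Lambda\ge l$, and then by at most $d$ passages. Given the resets, the decision to evaluate a map is independent of the randomness used to evaluate it. By (9), the expected total cost is at most
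$$
CA^6d^2\sum_{l\ge1}k_l^2\,\mathbb P(\Lambda\ge l)\le CA^6d^2B^3\sum_{j\ge0}4^j\min(1,16^{\,j_0-j})\le CA^6d^2B^3t_*^2 .
$$
This is (2).

For a finite horizon $T$, examine only the blocks $1,\dots,l$, where $k_l<T\le k_{l+1}$. If the algorithm has stopped, return $Y^*$. Otherwise construct $Y_T$ as above, using the maps already generated. In both cases the output is $Y_T$.

The first move from $x$ is made only if $\Lambda\ge l+1$. By (1) and $h_T(x)\ge s(x)\mu_i(h_{T-1})$, we have $\bar h_T(x)/h_T(x)\le A/s(x)$. The same sum therefore bounds the cost, up to a factor $C/s(x)$. ∎

*Proof of Lemma 4.1.* We use Theorem 1 of Huber [21]. It states that, for known $\alpha>1$ and $\varepsilon\in(0,1)$ with $\alpha p\le1-\varepsilon$, an $\alpha p$-coin can be obtained with at most $9.5\alpha/\varepsilon$ tosses of a $p$-coin on average.

For (1), toss an $\alpha\xi(\mathbf 1)$-coin. On heads, run the procedure until it succeeds. This second part takes at most $\alpha$ runs on average.

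For (2), which is the two-coin algorithm of [22], repeatedly toss one of the two coins, chosen at random, until it shows heads. Report whether that coin was the $p$-coin.

For (3) we follow [13, Proposition 1]. Put $u=p/(p+g)$ and $\varepsilon=1/(2(1+R))$. Then $u\le1-2\varepsilon$, so a $u/(1-\varepsilon)$-coin takes at most $19/\varepsilon$ tosses of a $u$-coin on average.

Draw $N$ with $\mathbb P(N=k)=\varepsilon(1-\varepsilon)^k$ for $k\ge0$. Toss $N$ such coins and one further $u$-coin. They all show heads with probability $\varepsilon u/(1-u)=\varepsilon p/g$. The bound on the cost follows from (2) and $\mathbb EN\le1/\varepsilon$. ∎

## 5. Proof of Theorem 2.2

The rejection rule of Section 4 relied on knowing $A$. We replace it by a rule whose validity follows from an algebraic inequality. We write $Q_e=Q(x,y)$ for $e=(x,y)$.

*Step 1. Products of odds.*

A coin has *odds* $\rho$ if it shows heads with probability $\rho/(1+\rho)$. Tossing coins with odds $\rho$ and $\rho'$ until they agree gives a coin with odds $\rho\rho'$. The mean number of pairs tossed is
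$$
1+\frac{\rho+\rho'}{1+\rho\rho'}\le2\max(1,\rho,\rho').
$$
We apply this along a balanced binary tree, as in [23].

Suppose that there are at most $n+1$ factors, where $n\ge1$, each at most $\theta\ge1$. Pad them with factors $1$ to obtain $2^J\le2n$ leaves. A coin with the product odds then takes at most
$$
\prod_{j<J}4\theta^{2^j}\le4n^2\theta^{2n} \tag{11}
$$
tosses of leaf coins on average.

*Step 2. Exact sampling of conditioned paths.*

Fix $x\in E$ and $n\ge1$. We want a path $\omega=(e_1,\dots,e_n)$ from $x$ with probability proportional to $\prod_kQ_{e_k}$. We perform independent rounds $\ell=2,3,\dots$ until one succeeds.

In round $\ell$, call the simulator $\lceil\ell^2\log(4d^2\ell^{3n})\rceil$ times at each state. For $e\in\mathcal E$, let $q_e$ be the observed frequency of $e$ plus $1/\ell$. Let $q_e=0$ for $e\notin\mathcal E$. For $e\in\mathcal E$ put $\rho_e=Q_e/q_e$, and set
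$$
\theta=\max\big(1,\max_e\rho_e\big)\le\ell,\qquad \Omega=\prod_{e\in\mathcal E}\Big(1+\frac{\rho_e^{\,n}}{d^2}\Big).
$$
Lemma 4.1(2), applied to a $Q_e/2$-coin and a $q_e/2$-coin, gives a coin with odds $\rho_e$ at expected cost at most $4\ell$.

Using the known matrix $q$, draw $\omega$ with probability $\prod_kq_{e_k}/q^n\mathbf 1(x)$. Put $\rho(\omega)=\prod_k\rho_{e_k}$. Since $\rho(\omega)\le\max_e\rho_e^{\,n}$, we have
$$
1+\rho(\omega)\le d^2\,\Omega, \tag{12}
$$
whatever the observed frequencies were.

By Step 1 we can toss coins with odds $\rho(\omega)$ and $\rho_e^{\,n}/d^2$. Exchanging heads and tails in the first gives a $1/(1+\rho(\omega))$-coin. Requiring tails from all the others gives a $1/\Omega$-coin.

By (12), Lemma 4.1(3) applies with $p=1/\Omega$, $g=1/(1+\rho(\omega))$ and $R=d^2$. Accept $\omega$ if the resulting coin and a further coin with odds $\rho(\omega)$ both show heads. This has probability $\rho(\omega)/(2(1+d^2)\Omega)$.

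Given $q$, the round thus returns $\omega$ with probability
$$
\frac{\prod_kQ_{e_k}}{2(1+d^2)\,\Omega\;q^n\mathbf 1(x)}. \tag{13}
$$
The denominator does not depend on $\omega$, so the first accepted path has exactly the required law.

By (11) and Lemma 4.1(3), the acceptance test has expected cost at most $Cd^6\ell n^2\theta^{3n}$ given $q$. By Hoeffding's inequality, all frequencies are within $1/\ell$ of the true probabilities, except on an event of probability at most $\ell^{-3n}/2$.

Outside this event, $Q_e\le q_e\le Q_e+2/\ell$ for all $e\in\mathcal E$, so that $\theta=1$ and $\Omega\le\exp(1)$. Hence $\mathbb E\theta^{3n}\le2$, and round $\ell$ has expected cost polynomial in $\ell$, $n$ and $d$.

Suppose now that $\ell\ge2dA_*n$. Outside the exceptional event,
$$
q\,h_k\le Qh_k+\frac{2dA_*}{\ell}\,h_{k+1}\le\Big(1+\frac1n\Big)h_{k+1}\qquad\text{for all }k.
$$
Thus $q^n\mathbf 1(x)\le\exp(1)\,h_n(x)$. Summing (13) over $\omega$ shows that the round succeeds with probability at least $1/(Cd^2)$. The expected total cost of an exact path is therefore at most $C(dA_*n)^C$.

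*Step 3. Conclusion.*

For $k=0,1,\dots$ and every $x\in E$, draw $F_k(x)$ independently with law $P_{k+1,k}(x,\cdot)$. This is the first move of a path from Step 2 with $n=k+1$. Stop when $F_0\circ\cdots\circ F_k$ is constant, and return its value.

Two trajectories move independently until they meet. By the computation in (10), they meet during any $t_*$ consecutive steps with probability at least $1/(4d)$. The probability that more than $jt_*$ maps are needed is thus at most $d^2(1-1/(4d))^j$. Together with Step 2, this gives the bound on the cost.

The point $F_0\circ\cdots\circ F_{T-1}(x)$ has law $P_{T,0}(x,\cdot)$, and it equals the output for all large $T$. As in Step 5 of Section 4, the law of the output is the unique quasi-stationary distribution.

Finally, let $Q$ be any irreducible sub-Markov matrix. The matrix $(\mathrm{Id}+Q)/2$ can be simulated, has the same quasi-stationary distribution, and is primitive. By the Perron–Frobenius theorem and Lemma 3.2, its constants $A_*$ and $t_*$ are finite for $\mathcal E=E\times E$. ∎
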